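\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A short proof of Langley's theorem on\\ non-real zeros of second derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real meromorphic function of infinite order with finitely many
non-real zeros and poles. Langley proved that $f''/f'$ has infinitely many
non-real zeros if the numerator or denominator of $f$ has finite lower order.
We give a short proof that needs no Wiman--Valiron theory, Tsuji characteristic
or Levin--Ostrovskii factorisation. The central step uses the fact that a
holomorphic self-map of a disc with two fixed points is the identity. It gives a
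polynomial bound for $f'/f$ away from the real axis, with no assumption on growth.
\end{abstract}

\section{Introduction}

A meromorphic function in the plane is \emph{real} if it maps $\R$ into
$\R\cup\{\infty\}$. Wiman conjectured that a real entire function $f$ belongs to
the Laguerre--P\'olya class if $ff''$ has only real zeros. This was proved by
Levin and Ostrovskii \cite{LO} for very fast growth, by Sheil-Small \cite{SS} for
finite order, and by Bergweiler, Eremenko and Langley \cite{BEL} in the remaining
case. Langley treated reciprocals of entire functions of infinite order in
\cite{L11}. He then proved the following theorem, which contains these
infinite-order results.

\begin{theorem}[{Langley \cite[Theorem 1.2]{L21}}]\label{main}
Let $f$ be a real meromorphic function of infinite order in the plane, with
finitely many non-real zeros and poles. Suppose that $f=f_1/f_2$, where $f_1,f_2$
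are real entire functions with no common zeros, at least one of which has finite
lower order. Then $f''/f'$ has infinitely many non-real zeros.
\end{theorem}

To my knowledge, the proof in \cite{L21} is the only previous one. It represents
$L=f'/f$ through Levin--Ostrovskii factorisations and applies Wiman--Valiron
theory to find discs on which $L$ winds rapidly. It controls the asymptotic
values of the Newton map $F=z-1/L$ by Hayman's alternative in Tsuji's half-plane
version of Nevanlinna theory. It then uses several lemmas from \cite{L13} on the
boundaries of preimage components of $F$, constructs two families of level
curves, and ends with a growth argument in the regions between them.

\paragraph{What is new.}
We prove Theorem~\ref{main} in full through the following estimate, which appears
to be new. Throughout, $z=x+iy$, $H=\{z:y>0\}$ and $H_R=\{z\in H:|z|>R\}$.

\begin{theorem}\label{est}
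Let $L$ be a non-constant real meromorphic function in the plane with finitely
many non-real poles. Suppose that $L+L'/L$ has finitely many non-real zeros. Then
there are positive constants $A,C,k$ such that, for all $z\in H$ of sufficiently
large modulus,
\begin{gather}
y\,|L'(z)/L(z)|\le C\quad\text{if } y|L(z)|\ge A, \label{grad}\\
|L(z)|\le (|z|^2/y)^k. \label{poly}
\end{gather}
\end{theorem}

Since Theorem~\ref{est} assumes nothing about the form or growth of $L$, neither
factorisation nor Wiman--Valiron theory is needed. In its proof, one application
of the Schwarz lemma replaces the analysis of boundaries, the second family of
curves and the final growth argument. Normality and Harnack's inequality replace
Tsuji's theory. Theorems 1.3 and 1.6 of \cite{L21}, from which
Theorem~\ref{main} is deduced there, also follow in a few lines
(Section~\ref{further}). We do not treat the separate results of \cite{L21} on
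$f''+\omega f$ and on interlaced zeros and poles.

\paragraph{What is borrowed.}
The use of the Newton map goes back to \cite{SS}. Rescaling $L$ to a normal
family, and the auxiliary function $z^2L-z$, come from \cite{BEL}. Inverting $F$
over a domain $H_K$, and lifting a ray while counting crossings of a fixed
circle, come from \cite{L13,L21}. No result of these papers is assumed. Besides
basic function theory we use three classical theorems, once each. None of them
involves real functions.

\begin{description}
\item[Gu's normality criterion \cite{Gu}; see also \cite{Be}.]
The meromorphic functions $q$ in the unit disc with $q\ne0$ and $q'\ne1$
everywhere form a normal family. (This is the normal-family counterpart of
Hayman's alternative.)

\item[Lindel\"of's theorem \cite{Ne}.]
Let $g$ be bounded and holomorphic in a Jordan domain on the sphere, and
continuous on the closure except at one boundary point. If $g$ has limits at that
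point along both boundary arcs, then these limits are equal.

\item[The Denjoy--Carleman--Ahlfors theorem {\cite[Chapter 8]{Ha}}.]
Let $v_1,\dots,v_n$, $n\ge2$, be non-constant, non-negative, continuous
subharmonic functions in $\C$ such that the sets $\{v_j>0\}$ are disjoint. If
$v_j(z)=O(|z|^k)$ as $z\to\infty$ for every $j$, then $n\le2k$.
\end{description}

\section{Three lemmas on growth}

Call a function $v$ \emph{tempered} if $v(z)\le(|z|^2/y)^k$ on $H_R$ for some $R$
and some positive integer $k$. Constants, $|z|$ and $1/y$ are tempered, as are
sums and products of non-negative tempered functions.

\begin{lemma}\label{int}
Let $v:H_R\to\R$ be continuous.
\begin{enumerate}
\item[(a)] If $v$ is $C^1$ and $|\nabla v|$ is tempered, then $|v|$ is tempered.
\item[(b)] If there are $a,k>0$ such that $v$ is $C^1$ and $y|\nabla v|\le kv$ on
the set $\{v>a\}$, then $v$ is tempered.
\end{enumerate}
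\end{lemma}

\begin{proof}
Fix a large $b>\max(R,e)$. For $r=|z|>b$, consider the polygonal path with
vertices $z,\ x+ir,\ ir,\ ib$. It has length at most $3r$, and
$|\zeta|^2/\im\zeta\le2r^2/y$ on it. This gives (a). On the same path,
\[
\int\frac{|d\zeta|}{\im\zeta}\le\log\frac ry+1+\log\frac rb\le\log\frac{r^2}y .
\]
For (b), if $v(z)>a$, integrate $\nabla\log v$ from $z$ until $v=a$ or the path
ends. This gives $v(z)\le\max(a,v(ib))\,(r^2/y)^k$.
\end{proof}

The next lemma is a standard barrier argument of Phragm\'en--Lindel\"of type.

\begin{lemma}\label{rhomb}
Let $v$ be subharmonic in $\C$ and let $k$ be a positive integer. If
$v(z)\le(|z|^2/|y|)^k$ for all large non-real $z$, then $v(z)\le C|z|^k$ for some
$C$ and all large $z$.
\end{lemma}

\begin{proof}
Put $\beta=\pi/(4k)$. For large $s$, consider the rhombus with vertices $\pm s$
and $\pm is\tan\beta$. In it $|\arg(s\pm z)|\le\beta$, so
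$\re\,(s\pm z)^{-k}\ge\frac12|s\pm z|^{-k}$. On its boundary,
$s\sin\beta\le|z|\le s$, and $|y|=|s\pm z|\sin\beta$ for one choice of sign. Hence
\[
v(z)\le2\Big(\frac{s^2}{\sin\beta}\Big)^k\re\big[(s-z)^{-k}+(s+z)^{-k}\big]
\]
at non-real boundary points. The right side tends to $+\infty$ at $\pm s$, so the
inequality holds inside by the maximum principle. On the circle
$|z|=\frac12s\sin\beta$ it gives $v(z)\le4(2s/\sin\beta)^k=C|z|^k$.
\end{proof}

An \emph{asymptotic value in $H$} will mean a finite limit along a path tending
to infinity in $H$.

\begin{lemma}\label{asy}
If $g$ is holomorphic in $H_R$ and $\log^+|g|$ is tempered, then $g$ has finitely
many asymptotic values in $H$.
\end{lemma}

\begin{proof}
Let $\log^+|g|\le(|z|^2/y)^k$ for large $z\in H$, and suppose that $g$ has $n+1\ge3$
distinct asymptotic values in $H$. We may take the corresponding paths to be
simple and disjoint, starting on a circle $|z|=R'>R$ and otherwise lying in
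$H_{R'}$. Consecutive paths and arcs of this circle bound $n$ disjoint domains
$G_j$ whose closures in $\C$ lie in $H_R$. Choose $M>1$ with $|g|<M$ on their
boundaries. By Lindel\"of's theorem, $g$ is unbounded in each $G_j$. So the
function equal to $\log^+|g/M|$ in $G_j$ and to $0$ elsewhere is subharmonic and
non-constant. It is $O(|z|^k)$ by Lemma~\ref{rhomb}. The Denjoy--Carleman--Ahlfors
theorem gives $n\le2k$.
\end{proof}

\section{Proof of Theorem \ref{est}}

Put
\[
Q=-\frac1L,\qquad F(z)=z+Q(z),\qquad\text{so that}\qquad
F'=\frac1L\Big(L+\frac{L'}L\Big).
\]
Zeros of $L$ are poles of $F$. Hence the hypotheses imply that $Q$ and $F'$ have
finitely many zeros in $H$. Choose $R$ so that they have none in $H_R$.

For $z\in H$ let $\Delta_z=\{\zeta:|\zeta-z|<y/4\}$. Harnack's inequality gives
\begin{equation}\label{harnack}
y|\nabla u(z)|\le8u(z)\qquad\text{if $u\ge0$ is harmonic in $\Delta_z$.}
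\end{equation}

\paragraph{Step 1: $\log^+|L|$ is tempered.}
For $z\in H_{2R}$, the function $g_z(\xi)=\frac y2L(z+\frac y2\xi)$ is holomorphic
in the unit disc, and $(1/g_z)'(\xi)=1-F'(z+\frac y2\xi)\ne1$. By Gu's criterion
the functions $1/g_z$, and hence the $g_z$, form a normal family. If a sequence
in a normal family of holomorphic functions tends to $\infty$ at one point, it
does so locally uniformly. Thus there is $A\ge e$ such that
\begin{equation}\label{big}
z\in H_{2R},\quad y|L(z)|\ge A\qquad\Longrightarrow\qquad
|L|>4/y\ \text{ on }\Delta_z .
\end{equation}
At such a point $z$, apply \eqref{harnack} to $\zeta\mapsto\log(y|L(\zeta)|)$ to
obtain $y|L'(z)/L(z)|\le8\log(y|L(z)|)$. Therefore $v(z)=\log^+(y|L(z)|)$
satisfies $y|\nabla v|\le1+8v\le9v$ wherever $v>\log A$ in $H_{2R}$. By
Lemma~\ref{int}(b), $v$ is tempered, and so is $\log^+|L|\le v+1/y$.

\paragraph{Step 2: inverting $F$.}
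If $F(z)\to\alpha\in\C$ along a path to infinity, then on that path
\[
z^2L(z)-z=\frac{zF(z)}{z-F(z)}\to\alpha .
\]
Applying Lemma~\ref{asy} to $L$ and to $z^2L-z$, we see that $L$ and $F$ have
finitely many asymptotic values in $H$. Choose $K>R$ so that $H_K$ contains no
asymptotic value of $F$ in $H$ and no critical value of $F|_H$. We also require
that $L$ has no zeros or poles on the circle $S=\{|z|=2K\}$.

The lift of a path under a meromorphic function can be continued unless it runs
into a critical point or tends to infinity. A lift under $F$ of a path in $H_K$
cannot meet $\R$, since $F$ is real. So every local inverse of $F|_H$ continues
along all paths in the simply connected domain $H_K$. By the monodromy theorem,
\begin{equation}\label{conf}
\text{$F$ maps each component of $H\cap F^{-1}(H_K)$ conformally onto $H_K$.}
\end{equation}

\paragraph{Step 3: bounding the variation of $\arg Q$.}
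Choose $\theta\in(\pi/3,2\pi/3)$ so that the ray $\ell=\{te^{i\theta}:t>0\}$
contains no critical value of $Q$ and no asymptotic value of $Q$ in $H$. This
excludes only countably many $\theta$. The function $\im(e^{-i\theta}Q)$ is
real-analytic on $S$ and non-zero at $2K$. Hence the number $n$ of points of $S$
at which $Q\in\ell$ is finite.

The angle between $e^{i\theta}$ and any $\zeta\in H$ is less than $2\pi/3$, so
$|\zeta+te^{i\theta}|^2\ge|\zeta|^2-t|\zeta|+t^2\ge\frac34|\zeta|^2$ for $t>0$.
Thus
\begin{equation}\label{stay}
\zeta\in H,\quad|\zeta|\ge2K,\quad Q(\zeta)\in\ell
\qquad\Longrightarrow\qquad F(\zeta)\in H_K .
\end{equation}

Now let $z\in H_{3K}$ satisfy $y|L(z)|\ge A$. Then $\Delta_z\subset H_{2K}$, and
\eqref{big} gives $|F(\zeta)-z|<y/2$ for $\zeta\in\Delta_z$. So $\Delta_z$ lies in
a component $D$ of $H\cap F^{-1}(H_K)$. Let $\phi:H_K\to D$ be the inverse of $F$
given by \eqref{conf}. The function $Q$ has no poles in $D$. It has no zeros there
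either, since a zero $\zeta$ would satisfy $\zeta=F(\zeta)\in H_K\subset H_R$. As
$D$ is simply connected, we may fix a harmonic branch of $\arg Q$ on $D$.

\medskip
\noindent\textbf{Claim.} \emph{The oscillation of $\arg Q$ on $\Delta_z$ is at
most $2\pi(n+2)$.}

\medskip
Suppose not. Then there are points $z_1,\dots,z_{n+2}\in\Delta_z$ at which
$\arg Q$ takes distinct values, all congruent to $\theta$ modulo $2\pi$. From each
$z_j$ lift the ray $\ell$ outwards to a curve $\gamma_j$, so that
\[
Q(\gamma_j(t))=te^{i\theta},\qquad t\ge|Q(z_j)|,
\]
and stop if the curve meets $S$. It cannot meet $\R$, since $Q$ is real. By the
choice of $\theta$, it either reaches $S$ or is defined for all large $t$. By
\eqref{stay} it lies in $D$, including its endpoint if it has one. The curves are
disjoint, because $\arg Q$ takes a different constant value on each. So at most
$n$ of them reach $S$, and two, say $\gamma_1$ and $\gamma_2$, are defined for all
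large $t$.

Fix such a $t$ for which $c=te^{i\theta}$ has $\im c>K$. The holomorphic map
\[
\Phi(w)=\phi(w)+c
\]
sends $H_K$ into its proper subset $\{\im w>K\}$. It fixes the two distinct points
$F(\gamma_j(t))=\gamma_j(t)+c$, $j=1,2$. Since $H_K$ is conformally a disc, the
Schwarz lemma forces $\Phi$ to be the identity. This contradiction proves the
claim.

\medskip
Apply \eqref{harnack} to $u=\arg Q-\inf_{\Delta_z}\arg Q$. Since
$|\nabla u|=|L'/L|$, we obtain \eqref{grad} in $H_{3K}$, with $C=16\pi(n+2)$.
Finally, $v=y|L|$ satisfies $y|\nabla v|\le(C+1)v$ wherever $v>A$ in $H_{3K}$. By
Lemma~\ref{int}(b), $v$ is tempered, and so is $|L|=v/y$. This is \eqref{poly}.
\qed

\section{Proof of Theorem \ref{main}}

The following fact is classical. For completeness we include its proof, which
follows Landau's proof of Hadamard's factorisation theorem.

\begin{lemma}\label{lower}
An entire function $g\not\equiv0$ of finite lower order with finitely many non-real
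zeros has finite order.
\end{lemma}

\begin{proof}
After dividing by a polynomial, we may assume that $g(0)=1$ and that all zeros $a$
of $g$ are real. Write $\log g(z)=\sum_{m\ge1}c_mz^m$ near $0$, and
$M(s)=\max_{|z|=s}|g(z)|$. Choose an even $p\ge2$ such that $\log M(2s)=o(s^p)$
along a sequence $s\to\infty$. The entire function
$g(z)/\prod_{|a|\le s}(1-z/a)$ has no zeros in $|z|\le s$. It is bounded by $M(2s)$
on $|z|=2s$, and hence inside. The Borel--Carath\'eodory inequality for the
coefficients of its logarithm gives
\[
\Big|c_m+\frac1m\sum_{|a|\le s}a^{-m}\Big|\le2s^{-m}\log M(2s).
\]
Since $a^{-p}>0$, the case $m=p$ shows that $\sum|a|^{-p}<\infty$. It then follows
that $c_m=-\frac1m\sum a^{-m}$ for all $m\ge p$. Thus $g$ equals
$\exp(\sum_{m<p}c_mz^m)$ times the Weierstrass product over its zeros with primary
factors of genus $p-1$. So $g$ has order at most $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
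Suppose that $f''/f'$ has finitely many non-real zeros. The function $L=f'/f$ is
non-constant, has finitely many non-real poles, and satisfies $L+L'/L=f''/f'$. By
Theorem~\ref{est}, $|\nabla\log|f||=|L|$ is tempered. By Lemma~\ref{int}(a), so is
\[
\big|\log|f|\big|=\big|\log|f_1|-\log|f_2|\big| .
\]
One of $f_1,f_2$ has finite order by Lemma~\ref{lower}. Hence both $\log|f_1|$ and
$\log|f_2|$ are tempered. They are subharmonic and symmetric about $\R$, so
Lemma~\ref{rhomb} shows that $f_1$ and $f_2$ both have finite order. Then $f$ has
finite order, a contradiction.
\end{proof}

\section{Two further consequences}\label{further}

This section is not needed for Theorem~\ref{main}. It recovers Theorems 1.3 and
1.6 of \cite{L21}. Condition (b) below is implied by the ``UHWV property'' defined
there.

\begin{corollary}
Let $L$ be real meromorphic in the plane with finitely many non-real poles. Then
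$L+L'/L$ has infinitely many non-real zeros in each of the following cases.
\begin{enumerate}
\item[(a)] $L=hR_1\psi_1+R_2\psi_2$, where $h$ is a real transcendental entire
function, the $R_j$ are real rational functions, $R_1\not\equiv0$, and each
$\psi_j$ is identically $1$ or maps $H$ holomorphically into $H$.
\item[(b)] There are constants $1/2<\tau<\gamma<1$, points $z_j\to\infty$ and
numbers $N_j\to+\infty$ such that
\[
N_j^{-\tau}<\arg z_j<\pi-N_j^{-\tau},\qquad N_j^{1/2}=o(\log^+|L(z_j)|),
\]
and $L(z)\sim L(z_j)(z/z_j)^{N_j}$ uniformly for $|\log(z/z_j)|\le N_j^{-\gamma}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $L+L'/L$ has finitely many non-real zeros.

(a) The function $|L|$ is tempered, by \eqref{poly} or trivially if $L$ is
constant. The Schwarz--Pick lemma gives $y|\psi_j'|\le|\psi_j|$, so
$|\psi_j|^{\pm1}$ is tempered by Lemma~\ref{int}(b). Hence $|h|$ is tempered.
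Lemma~\ref{rhomb} with $v=|h|$ shows that $h$ is a polynomial, a contradiction.

(b) We have $y_j=\im z_j\ge\frac12|z_j|N_j^{-\tau}$, so $y_j|L(z_j)|\to\infty$.
Cauchy's estimate in the variable $\log(z/z_j)$ gives
$z_jL'(z_j)/L(z_j)=N_j+o(N_j^\gamma)$. Therefore
$y_j|L'(z_j)/L(z_j)|\ge(\frac12-o(1))N_j^{1-\tau}\to\infty$, contrary to
\eqref{grad}.
\end{proof}

\end{document}
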